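# A short proof of the local Fatou theorem on hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit proved that, for a harmonic function on a coercive hyperbolic graph, non-tangential boundedness and non-tangential convergence are equivalent almost everywhere. We give a short proof from the definitions. It uses no Martin boundary, conditioned walk or Fatou theorem, and it quotes no estimate on the Green function. The only estimate needed, a form of Ancona's inequality, follows from the pigeonhole principle and a union bound.

## 1. Introduction

### The theorem

Let $S$ be a countable connected graph with distance $d$, closed balls $B(x,r)$ and base point $o$. Write $(x,y)_a=\frac12\big(d(a,x)+d(a,y)-d(x,y)\big)$. Let $p$ be a Markov kernel on $S$. We assume the following.

* **Hyperbolicity.** For some $\delta>0$ and all $a,x,y,z\in S$,
$$(x,z)_a\ge \min\{(x,y)_a,(y,z)_a\}-\delta. \tag{H}$$
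* **Coercivity.** For some $\alpha>0$ and all finitely supported $f$, we have $\sum_{d(x,y)\le1}(f(x)-f(y))^2\ge\alpha\|f\|_2^2$.
* **Admissibility.** There are integers $m,\ell\ge1$ and $c_0>0$ such that $p(x,y)=0$ if $d(x,y)>m$, and $\sum_{j=0}^{\ell}p^j(x,y)\ge c_0$ if $d(x,y)\le1$.
* **Submarkovian adjoint.** For all $y$, we have $\sum_xp(x,y)\le1$.

A function $u:S\to\mathbb R$ is *harmonic* if $u(x)=\sum_yp(x,y)u(y)$ for all $x$. Let $\mathbb P_x$ be the law of the random walk $(X_n)$ started at $x$. The walk converges almost surely to a point $X_\infty$ of the Gromov boundary $\partial S$, and the laws $\mu_x$ of $X_\infty$ all have the same null sets. Both facts are reproved in Section 2. "Almost every $\theta$" refers to these measures.

For $\theta\in\partial S$ and $c>0$, the *tube* $\Gamma_c^\theta$ is the set of vertices at distance less than $c$ from some geodesic ray from $o$ to $\theta$. A function is *non-tangentially bounded* at $\theta$ if it is bounded on each $\Gamma_c^\theta$. It *converges non-tangentially* at $\theta$ if it has a finite limit as $x\to\theta$ in each $\Gamma_c^\theta$.

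**Theorem A.** *There is a constant $c_*$, depending only on $S$ and $p$, such that for every harmonic function $u$ and almost every $\theta\in\partial S$ the following are equivalent:*

1. *$u$ converges non-tangentially at $\theta$;*
2. *$u$ is non-tangentially bounded at $\theta$;*
3. *$u$ is bounded below on the single tube $\Gamma^\theta_{c_*+m}$.*

The equivalence of 1 and 2 is Petit's theorem [Pe12, Theorem 4.1]. Condition 3 costs nothing extra. Petit also assumes that every vertex is within bounded distance of a ray from $o$. We do not use this hypothesis, which is known to follow from the others [MR].

We deduce Theorem A from a statement in which harmonic functions play no part.

**Theorem B.** *There is a constant $c_*$ such that, for every $c\ge c_*$ and every $A\subset S$, $\mathbb P_o$-almost surely,*
$$X_n\in A\text{ for infinitely many }n\quad\Longleftrightarrow\quad A\cap\Gamma_c^{X_\infty}\text{ is infinite}.$$

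### Previous proofs

In Euclidean half-spaces the theorem is due to Calderón [Cal], and its one-sided form to Carleson [Car]. Brelot and Doob [BD] compared non-tangential and fine limits, and Brossard [Br] gave a probabilistic proof. Mouton treated pinched negative curvature [Mo95]. Trees were treated by Mouton [Mo00, Mo10], Atanasi–Picardello [AP] and Picardello [Pi].

For hyperbolic graphs, the only proof I know is Petit's, which he later adapted to manifolds, including a one-sided criterion [Pe13]. It takes four results as input (see [An88, An90, Wo]):

* Ancona's inequality for the Green function;
* the identification of the Martin boundary with $\partial S$;
* the Fatou theorem for bounded harmonic functions;
* Doob's conditioned walks and their zero–one law.

It then adds two lemmas on harmonic measure, a martingale argument, and Brossard's decomposition of $u$ into three functions on a union of tubes. The last step can be shortened, as in [Mo10] for trees, by Ancona's lemma that the conditioned walk visits infinitely many terms of any non-tangential sequence. On a general hyperbolic graph, that lemma rests on the same potential theory.

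### What is new

The contribution is the proof, which quotes none of these results. There are two simplifications.

1. **A one-step proof of an Ancona inequality (Proposition 3).** The proofs of Ancona's inequality that I know use an induction along a geodesic or a multiscale decomposition of paths [An88, Wo, GL, Go, GGPY]. Here we observe that every relevant path spends an exponentially long time in some ball about one fixed vertex, and we sum over the radius of that ball.
2. **A direct passage from this inequality to Theorem B.** The two events in Theorem B have comparable probabilities from every starting point, so Lévy's zero–one law identifies them. This replaces the Martin boundary, the conditioning, the Fatou theorem and the decomposition of $u$.

Several ideas are borrowed. Playing the length of detours against exponential Harnack bounds comes from [GL, Go]. Its combination with Floyd length and the spectral gap comes from [GGPY]. The two implications of Theorem B correspond to Ancona's lemma above and to [Pe12, Corollary 6.5]. The stopping argument in Section 5 is the standard one, also used in [Pe12].

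Beyond elementary probability, we use only martingale convergence and the following textbook facts about a locally finite hyperbolic graph [BH, III.H.3].

* A sequence $(x_n)$ converges to a point of $\partial S$ exactly when $(x_n,x_k)_o\to\infty$ as $n,k\to\infty$. If $(y_n)$ has the same limit, then $(x_n,y_n)_a\to\infty$ for every $a$.
* The endpoint map from the compact space of geodesic rays issuing from $o$ to $\partial S$ is continuous and onto.
* A sequence in $\Gamma_c^\theta$ tends to $\theta$ exactly when it eventually leaves every finite set.

## 2. Two standard lemmas

Both lemmas are well known. We include their proofs for completeness. Let $F(x,y)=\mathbb P_x(X_n=y\text{ for some }n\ge0)$.

**Lemma 1.** *There are constants $D\ge1$, $C_0>0$ and $\rho\in(0,1)$ such that, for all $x,y,r,n$,*
$$|B(x,r)|\le D^r,\qquad F(x,y)\ge D^{-d(x,y)},\qquad p^n(x,y)\le C_0\rho^n .$$

*Proof.* Let $P$ be the operator with kernel $p$. Put $R=(I+P)/2$, $Q=R^\ell$ and $D=2^\ell/c_0$. The kernel $q$ of $Q$ is Markov, and it is a weighted average of the kernels $p^j$ with $j\le \ell$. So $F(x,y)\ge q(x,y)\ge1/D$ whenever $d(x,y)\le1$. In particular $|B(x,1)|\le D$. The first two bounds follow by iteration, using $F(x,z)\ge F(x,y)F(y,z)$.

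For finitely supported $f$,
$$Q(f^2)(x)-(Qf(x))^2=\tfrac12\sum_{y,z}q(x,y)q(x,z)(f(y)-f(z))^2\ge D^{-2}\sum_{y\in B(x,1)}(f(y)-f(x))^2 .$$
The column sums of $R$ and $Q$ are at most $1$. Summing over $x$ therefore gives $\|f\|_2^2-\|Qf\|_2^2\ge\alpha D^{-2}\|f\|_2^2$, so $\|Q\|<1$ on $\ell^2(S)$. Likewise $(Rf)^2\le R(f^2)$ gives $\|R\|\le1$.

The coefficient of $P^n$ in $R^{2n}$ is $4^{-n}\binom{2n}{n}\ge\frac1{2n+1}$. Hence $p^n(x,y)\le(2n+1)\|Q\|^{\lfloor2n/\ell\rfloor}$, which gives the third bound. ∎

Put $\beta=2^{1/(4\delta)}>1$. The next lemma is Frink's chain inequality [Fr].

**Lemma 2.** *If $d(x_i,x_{i+1})\le m$ for $0\le i<N$, then for every vertex $a$,*
$$\beta^{-2(x_0,x_N)_a}\le2\beta^{2m}\sum_{i=0}^N\beta^{-2d(a,x_i)} .$$

*Proof.* The case $N=0$ is trivial. Let $w(x,y)=\beta^{-2(x,y)_a}$. Since $(x_i,x_{i+1})_a\ge d(a,x_i)-m$, it suffices to prove, by induction on $N\ge1$, that
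$$w(x_0,x_N)\le2W,\qquad\text{where }W=\sum_{i<N}w(x_i,x_{i+1}).$$
Choose a step such that the steps before it have total weight at most $W/2$, and so do the steps after it. This cuts the chain into at most three pieces. By induction, the endpoints of each piece satisfy $w\le W$. Now (H) reads $w(x,z)\le\sqrt2\max\{w(x,y),w(y,z)\}$. Applying it at most twice gives $w(x_0,x_N)\le2W$. ∎

These lemmas give the convergence of the walk. Choose $s>0$ with $D^s\rho<1$. By Lemma 1 and Borel–Cantelli, almost surely $d(o,X_n)>sn$ for all large $n$. Lemma 2 then gives $(X_n,X_k)_o\to\infty$, so $X_\infty$ exists.

By the strong Markov property, for Borel $E\subset\partial S$,
$$F(x,a)\,\mu_a(E)=\mathbb P_x(\text{the walk visits }a,\ X_\infty\in E)\le\mu_x(E). \tag{1}$$
In particular the measures $\mu_x$ have the same null sets.

## 3. The key estimate

The *shadow* $\operatorname{Sh}_c(x,a)$ is the set of points of $\partial S$ that are limits of vertices $y$ with $(x,y)_a\le c$. On a shadow, inequality (1) can be reversed up to a constant.

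**Proposition 3.** *For every $c\ge0$ there is $C(c)<\infty$ such that, for all $x,a\in S$ and all Borel sets $E\subset\operatorname{Sh}_c(x,a)$,*
$$\mu_x(E)\le C(c)\,F(x,a)\,\mu_a(E).$$

*Proof.* Consider a trajectory with $X_0=x$ and $X_\infty\in E$. Choose $y_N\to X_\infty$ with $(x,y_N)_a\le c$. Since $(X_N,y_N)_a\to\infty$, (H) gives $(x,X_N)_a\le c+\delta$ for large $N$. By Lemma 2,
$$\sum_{n\ge0}\beta^{-2d(a,X_n)}\ge\kappa:=\tfrac12\beta^{-2(c+\delta+m)} .$$

Fix $\eta>0$ with $\eta\sum_{j\ge0}\beta^{-j}<\kappa$. Then, for some integer $j\ge0$, the trajectory makes more than $\eta\beta^j$ visits to $B_j=B(a,j)$. Otherwise the sum above would be at most $\sum_j\eta\beta^j\beta^{-2j}<\kappa$. If $T_j$ denotes the time of the first visit to $B_j$, it follows that $X_{T_j+n}\in B_j$ for some $n\ge n_j:=\lfloor\eta\beta^j\rfloor$.

By Lemma 1, $\mathbb P_y(X_n\in B_j)\le C_0D^j\rho^n$ for every $y$. A union bound and the strong Markov property at times $T_j$ and $T_j+n$ give
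$$\mu_x(E)\le\sum_{j\ge0}\ \sum_{n\ge n_j}\mathbb P_x(T_j<\infty)\cdot C_0D^j\rho^n\cdot\max_{z\in B_j}\mu_z(E).$$

For $z\in B_j$, both $F(z,a)$ and $F(a,z)$ are at least $D^{-j}$. The first bound gives $\mathbb P_x(T_j<\infty)\le D^jF(x,a)$. The second, with (1), gives $\mu_z(E)\le D^j\mu_a(E)$. Therefore
$$\mu_x(E)\le\Big(\frac{C_0}{1-\rho}\sum_{j\ge0}D^{3j}\rho^{n_j}\Big)F(x,a)\,\mu_a(E).$$
The series does not depend on $x$, $a$ or $E$. It converges because $n_j$ grows exponentially. ∎

## 4. Proof of Theorem B

Let $U_c(a)=\{\theta\in\partial S:a\in\Gamma_c^\theta\}$. This set is closed, being the set of endpoints of a compact family of rays. The subsets of $\partial S$ whose measure we take below are obtained from such sets by countable operations, so they are Borel.

**Lemma 4.**

(a) *If $d(o,a)>d(o,x)+c+\delta$, then $U_c(a)\subset\operatorname{Sh}_{c+\delta}(x,a)$.*

(b) *If $a$ lies on a geodesic from $o$ to $x$ and $c>d(x,a)+4\delta$, then $\partial S\setminus U_c(x)\subset\operatorname{Sh}_\delta(x,a)$.*

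*Proof.* (a) Let $\gamma$ be a ray from $o$ with $d(a,\gamma)<c$. For $y$ far along $\gamma$ we have $(o,y)_a<c$. On the other hand, $(o,x)_a\ge d(o,a)-d(o,x)>c+\delta$. So (H) forces $(x,y)_a\le c+\delta$.

(b) Let $\gamma$ be a ray from $o$ with $d(x,\gamma)\ge c$. Let $b\in\gamma$ satisfy $d(o,b)=d(o,a)$, and let $y\in\gamma$ lie beyond $b$. Then $d(a,b)>4\delta$ and $d(a,y)\ge d(b,y)$. Thus $(o,b)_a$ and $(b,y)_a$ are both at least $d(a,b)/2>2\delta$, and (H) gives $(o,y)_a>\delta$. Since $(o,x)_a=0$, (H) forces $(x,y)_a\le\delta$. ∎

**Choice of $c_*$.** By Lemma 1, $F(x,a)\le\sum_{n\ge d(x,a)/m}C_0\rho^n$. So we can fix an integer $r$ such that $C(\delta)F(x,a)\le\frac12$ whenever $d(x,a)=r$. Put $c_*=r+4\delta+1$, and let $c\ge c_*$. Then
$$\mu_x(U_c(x))\ge\tfrac12\qquad\text{for all }x\in S. \tag{2}$$
Indeed, if $d(o,x)\le r$, then $U_c(x)=\partial S$. Otherwise, take $a$ on a geodesic from $o$ to $x$ with $d(x,a)=r$. Lemma 4(b) and Proposition 3 give $\mu_x(\partial S\setminus U_c(x))\le C(\delta)F(x,a)\le\frac12$.

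**The two events have comparable probabilities.** Fix $A\subset S$ and $x\in S$. Put
$$A_k=A\setminus B(o,k),\qquad V_k=\{\text{the walk visits }A_k\},\qquad L_k=\bigcup_{a\in A_k}U_c(a).$$
Applying (2) at the first visit to $A_k$ gives $\mu_x(L_k)\ge\frac12\mathbb P_x(V_k)$.

For the reverse bound, let $k\ge d(o,x)+c+\delta$ and $C=C(c+\delta)$. Partition $L_k$ into Borel sets $E_a\subset U_c(a)$, indexed by $a\in A_k$. By Lemma 4(a), Proposition 3 and (1),
$$\mu_x(L_k)=\sum_{a\in A_k}\mu_x(E_a)\le C\sum_{a\in A_k}\mathbb P_x(\text{the walk visits }a,\ X_\infty\in E_a)\le C\,\mathbb P_x(V_k).$$
The last step holds because the events in the sum are disjoint and contained in $V_k$.

Now let $k\to\infty$. The sets $L_k$ decrease to $L=\{\theta:A\cap\Gamma_c^\theta\text{ is infinite}\}$. Since $d(o,X_n)\to\infty$ almost surely, the events $V_k$ decrease, up to a null set, to $V=\{X_n\in A\text{ for infinitely many }n\}$. Hence
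$$\tfrac12\,\mathbb P_x(V)\le\mu_x(L)\le C\,\mathbb P_x(V)\qquad\text{for all }x\in S, \tag{3}$$
with $C$ independent of $x$.

**The two events coincide.** The events $V$ and $\{X_\infty\in L\}$ are invariant under the time shift. By the Markov property and Lévy's zero–one law, $\mathbb P_o$-almost surely,
$$\mathbb P_{X_n}(V)\to\mathbf 1_V\qquad\text{and}\qquad\mu_{X_n}(L)\to\mathbf 1_{\{X_\infty\in L\}} .$$
Taking $x=X_n$ in (3) and letting $n\to\infty$ gives $\frac12\mathbf 1_V\le\mathbf 1_{\{X_\infty\in L\}}\le C\,\mathbf 1_V$. So the two indicators are equal almost surely. ∎

## 5. Proof of Theorem A

The implication 1 ⇒ 2 holds because balls are finite, and 2 ⇒ 3 is trivial. We prove that 3 ⇒ 1 almost everywhere.

Let $f:S\to\mathbb R$ be any function and let $c\ge c_*$. Apply Theorem B to the sets $\{f<t\}$ and $\{f>t\}$ for all rational $t$. This shows that, $\mathbb P_o$-almost surely,
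$$\liminf_{n\to\infty}f(X_n)=\liminf_{\substack{x\to X_\infty\\ x\in\Gamma_c^{X_\infty}}}f(x),\qquad\limsup_{n\to\infty}f(X_n)=\limsup_{\substack{x\to X_\infty\\ x\in\Gamma_c^{X_\infty}}}f(x). \tag{4}$$

Let $u$ be harmonic. Put $v(x)=\min_{B(x,m)}u$ and $\tau_k=\inf\{n:v(X_n)<-k\}$ for $k\in\mathbb N$. Steps have length at most $m$, so the martingale $u(X_{n\wedge\tau_k})$ is bounded below by $\min\{u(o),-k\}$. It therefore converges almost surely to a finite limit. Taking all $k$, we find that almost surely
$$\inf_nv(X_n)>-\infty\quad\Longrightarrow\quad u(X_n)\text{ has a finite limit}. \tag{5}$$

Discard a null set of trajectories so that (5) holds, and so that (4) holds for $f\in\{u,v\}$ and all $c\in\{c_*,c_*+1,\dots\}$. Suppose that $u$ is bounded below on $\Gamma_{c_*+m}^{X_\infty}$. Then $v$ is bounded below on $\Gamma_{c_*}^{X_\infty}$. By (4) for $v$, the sequence $v(X_n)$ is bounded below. By (5), $u(X_n)$ has a finite limit. By (4) for $u$, the function $u$ tends to that limit in every tube at $X_\infty$.

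Since $X_\infty$ has law $\mu_o$, condition 3 implies condition 1 for almost every $\theta$. ∎
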